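\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{comm}{Comment}

\DeclareMathOperator{\WLO}{WLO}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\mean}{mean}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\cg}{\mathfrak g}
\newcommand{\ct}{\mathfrak t}
\newcommand{\ck}{\mathfrak k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Wa}{\mathcal W_{\rm aff}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

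\begin{document}

\title{Torus knots and the simplicial Chern-Simons path integral:
a short proof of Hahn's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2015 Hahn evaluated a finite-dimensional realization of the torus gauge
fixed Chern-Simons path integral for colored torus ribbon knots in
$S^2\times S^1$, obtaining an analogue of the Rosso-Jones formula.
We give a short, self-contained proof of his theorem, for every simple,
simply-connected, compact Lie group. Both oscillatory integrals in the
definition, including the non-Abelian one, have a bilinear phase, and one
elementary lemma evaluates both. What remains is a sum over a finite subgroup
of the maximal torus. The same computation covers the link with an additional
vertical component.
\end{abstract}

\section{Introduction}

Let $G$ be a simple, simply-connected, compact Lie group. Witten's heuristic
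Chern-Simons path integral \cite{Wi} assigns numbers to $G$-colored links in
3-manifolds. On $\Sigma\times S^1$ it can be studied in the torus gauge of Blau
and Thompson \cite{BlTh}. In \cite{HaI,HaII} Hahn replaced the gauge fixed
expression by a rigorous simplicial one. The main result of \cite{Ha},
Theorem 5.7 there, gives its value for colored torus ribbon knots in
$S^2\times S^1$. The answer is an analogue of the formula of Rosso and Jones
\cite{RoJo} for torus knots in $S^3$.

The proof in \cite{Ha} has six steps and rests on four propositions about
oscillatory Gauss-type measures which are quoted from \cite{HaII}. The later
review \cite{HaRev} treats the continuum expression informally and only outlines
the rigorous realizations. We know of no other proof.

Here we prove the theorem directly from the definitions. Two points make the
argument short.

\begin{itemize}
\item The non-Abelian part of the action pairs each edge with its dual edge, and
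the holonomy of a torus ribbon knot involves at most one edge of each pair.
Integrating out the unused half of the variables therefore sets the other half
to zero. All we need to know about the Wilson loop is that it is bounded and
continuous. This replaces the covariance computation, the function algebra
$\mathcal P_{exp}$ and the factorization theorem of
\cite[Propositions 4.1, 4.3, 4.4]{Ha}. The Abelian integral is a second instance
of the same lemma.

\item The constant mode is kept on the maximal torus. The sum over topological
sectors is then the average of a single Weyl invariant function over a finite
group, and the theorem is this average written in terms of one alcove.
Distributional Poisson summation, the tiling of a fundamental domain by alcoves
and the double sum over the affine Weyl group all disappear.
\end{itemize}

The paper is organized as follows. Sec.~\ref{sec2} contains the definitions and
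Sec.~\ref{sec3} the lemma. In Sec.~\ref{sec4} we state and prove the theorem,
together with its two-component version. In Sec.~\ref{sec5} we compare our
statements with those of \cite{Ha}; in particular we correct a complex
conjugation in the two-component formula. Sec.~\ref{sec6} concludes. The appendix
verifies a fact about the shape of the ribbons which \cite{Ha} takes as evident.

\begin{comm}
The definitions, the formula and the order of the integrations are Hahn's. So are
the step function $h$ of Sec.~\ref{subsec4.1} and the appearance of Euler
characteristics in Step 3. Lemma \ref{lem} is a variant of
\cite[Proposition 4.7]{Ha}, which is applied there to the Abelian integral only.
That a field entering the action linearly imposes a constraint is the usual
mechanism of $BF$ theory, cf.\ \cite{BlTh}, and the pairing of a complex with its
dual comes from Adams \cite{Ad}. Folding a weight sum into an alcove is familiar
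from the quantum Racah formula \cite{Saw}. For heuristic approaches to torus knots
see the knot operators of \cite{LLR} and the localization argument of \cite{Bea}.
No result of these papers is used in our proof.
\end{comm}

\section{The simplicial Chern-Simons path integral in the torus gauge}
\label{sec2}

We recall the definitions of \cite[Sec.~3]{Ha} for $\Sigma=S^2$, written out in
components.

\subsection{Lie theoretic notation}

Let $\ct$ be the Lie algebra of a maximal torus of $G$, and let
$\cg=\ct\oplus\ck$ be the orthogonal decomposition for the invariant scalar
product in which short coroots have square length $2$. We identify $\ct$ with
$\ct^*$ and use real roots and weights. The coroot lattice
$\Gamma=\ker(\exp|_{\ct})$ is dual to the weight lattice $\Lambda$ and contained
in it. We write $\cR_+$ for the positive roots, $\rho\in\Lambda$ for their
half-sum, $\Lambda_+$ for the dominant weights, $\cW$ for the Weyl group and
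$\Wa=\cW\ltimes\Gamma$ for the affine Weyl group. The irreducible character with
highest weight $\lambda$ is
\[
\chi_\lambda(\exp b)=\sum_{\alpha\in\Lambda}m_\lambda(\alpha)
e^{2\pi i\la\alpha,b\ra},\qquad b\in\ct,
\]
and we set $m_\lambda=0$ outside $\Lambda$. The function
\[
\Delta(b)=\prod_{\alpha\in\cR_+}2\sin(\pi\la\alpha,b\ra)
\]
satisfies $\Delta(\tau b)=(-1)^\tau\Delta(b)$ for $\tau\in\Wa$. We call $b$
\emph{regular} if $\Delta(b)\ne0$ and \emph{singular} otherwise. For regular $b$
the fixed space of $e^{\ad b}$ is $\ct$. The level $k$ is an integer larger than
the dual Coxeter number of $\cg$.

\subsection{The basic spaces}

Let $\cK$ be a polyhedral cell decomposition of the oriented sphere, with dual
decomposition $\cK'$. The group $\bZ_N$ is regarded as a cell decomposition of
$S^1$. For an oriented edge $e$ of $\cK$ or $\cK'$, let $\star e$ be the dual
edge, oriented so that it crosses $e$ from right to left. A sum over edges
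contains each edge once, with an arbitrary orientation.

A gauge field $A$ assigns to every oriented edge $e$ of $\cK$ and of $\cK'$ a map
$A_e:\bZ_N\to\cg$, with $A_{-e}=-A_e$. Its norm is given by
$|A|^2=\frac2N\sum_{e,t}|A_e(t)|^2$. We denote by $\cA_c$ the space of fields for
which every $A_e$ is constant and $\ct$-valued, and by $\check\cA$ the space of
fields for which every $A_e$ lies in
\[
U=\Bigl\{a:\bZ_N\to\cg \Bigm| \sum\nolimits_t a(t)\in\ck\Bigr\}.
\]

Let $\cB$ be the space of $\ct$-valued functions on the vertices of $\cK$.
For a function $B$ on the vertices and a cell $F$ of $\cK$, we write $B(F)$ for
the mean of $B$ over the vertices of $F$, and regard it as the value of $B$ at the
barycenter of $F$. The norm is $|B|^2=\sum_F|B(F)|^2$. For an edge $e$ of $\cK$ or
$\cK'$ we put $dB(e)=B(\text{end of }e)-B(\text{start of }e)$.

\subsection{The action}

The action has two parts. For $\check A\in\check\cA$ and $A_c\in\cA_c$ they are
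\begin{align}
\check S(\check A,B)&=4\pi k\sum_{e\text{ in }\cK}\ \sum_{t\in\bZ_N}
\bigl\la \check A_{\star e}(t),\,
e^{\ad B(e)/N}\check A_e(t+1)-\check A_e(t)\bigr\ra,\label{Scheck}\\
S_c(A_c,B)&=2\pi k\sum_{e\text{ in }\cK,\cK'}
\la (A_c)_e,\,dB(\star e)\ra.\label{Sc}
\end{align}
(In \cite{Ha} the first expression consists of two blocks, built from operators
$\hat L^{(N)}$ and $\check L^{(N)}$. Since $\check L^{(N)}$ is minus the transpose
of $\hat L^{(N)}$ and $\star\star e=-e$, the two blocks contribute equally.)

\subsection{Ribbons and their holonomy}

A \emph{regular closed ribbon} $R$ is an embedded annulus formed by a cyclic
sequence of tetragonal faces of $\cK\times\bZ_N$. Each face is entered and left
through opposite sides, and these sides are parallel to $S^2$. Their projections
to $\cK$ will be called \emph{rungs}. The holonomy $\Hol_R(A,B)\in G$ is the
ordered product of the following factors.

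\begin{itemize}
\item A vertical face over a rung $r$, leading from time $t$ to time $t\pm1$,
contributes $\exp(\pm B(r)/N)$.
\item A horizontal face $Q\times\{t\}$ contributes
\[
\exp\bigl(\tfrac14A_a(t)+\tfrac14A_{a'}(t)+\tfrac12A_{c}(t)\bigr)\,
\exp\bigl(\tfrac14A_a(t)+\tfrac14A_{a'}(t)+\tfrac12A_{c'}(t)\bigr).
\]
Here $c,c'$ are dual to the entrance and exit rungs, $a,a'$ are the other two
sides of $Q$, and all four edges point in the direction of travel.
\end{itemize}

A \emph{vertical} ribbon is one of the form $e\times S^1$, for an edge $e$ of
$\cK$. Its holonomy is $\exp(\pm B(e))$, according to its orientation.

\subsection{Definition of $\WLO^{disc}_{rig}(L)$ and $\WLO^{disc}_{norm}(L)$}

For a real quadratic form $S$ on a Euclidean space, with null space of dimension
$n$, set
\[
\int_\sim F(x)e^{iS(x)}\,dx=\lim_{\eps\searrow0}
\Bigl(\frac\eps\pi\Bigr)^{n/2}\int F(x)e^{iS(x)-\eps|x|^2}\,dx .
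\]

For small $s>0$ let $1^{(s)}:\ct\to[0,1]$ be smooth and $\Wa$-invariant, equal to
$0$ near the singular set and to $1$ outside its $s$-neighborhood. Fix $v\in\ct$
orthogonal to no root. For $\beta>0$ put $B^\beta(F)=B(F)$ if $F$ is a vertex and
$B^\beta(F)=B(F)+\beta v$ for all other cells. The regularized determinant is
\[
D_{s,\beta}(B)=\prod_{F\text{ cell of }\cK}
1^{(s)}(B^\beta(F))\,\Delta(B^\beta(F))^{(-1)^{\dim F}},
\]
read as $0$ when a cutoff vanishes. Each factor is a smooth $\Gamma$-periodic
function of $B(F)$, so $D_{s,\beta}$ is smooth and bounded.

Let $L=(R_1,\dots,R_l)$ consist of disjoint regular closed ribbons, colored with
highest weights $\lambda_1,\dots,\lambda_l$. Put
$W_L(A,B)=\prod_j\chi_{\lambda_j}(\Hol_{R_j}(A,B))$. Let $\sigma_0$ be the
barycenter of a cell of $\cK$, lying outside the projection of $L$. Where
$D_{s,\beta}(B)\neq0$ define
\begin{equation}\label{inner}
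I_L(A_c,B)=
\frac{\int_\sim W_L(\check A+A_c,B)\,e^{i\check S(\check A,B^\beta)}\,d\check A}
{\int_\sim e^{i\check S(\check A,B^\beta)}\,d\check A}.
\end{equation}
Then
\begin{multline}\label{WLO}
\WLO^{disc}_{rig}(L)=\lim_{\beta\searrow0}\lim_{s\searrow0}\sum_{y\in\Gamma}
\int_\sim D_{s,\beta}(B)\,I_L(A_c,B)\\
\times e^{-2\pi ik\la y,B(\sigma_0)\ra}\,e^{iS_c(A_c,B)}\,dA_c\,dB,
\end{multline}
and $\WLO^{disc}_{norm}(L)=\WLO^{disc}_{rig}(L)/\WLO^{disc}_{rig}(\emptyset)$.
This is the definition of \cite{Ha} with the regularization (M2). The alternative
(M1), which uses a different class of ribbons, is treated in Sec.~\ref{subsec5.2}.

\section{A lemma on oscillatory Gauss-type integrals}
\label{sec3}

We write $\mean$ for the average of a periodic function over a period cell.

\begin{lemma}\label{lem}
Let $M:X\to Y$ be a linear map of Euclidean spaces, with kernel $X_0$.
There is a constant $c_M>0$ with the following property. If $F:X\to\bC$ is
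bounded, continuous, and periodic under a lattice of full rank in $X_0$, then for
every $x_0\in X$
\[
\int_\sim \bigl[F(x)e^{-i\la z,Mx_0\ra}\bigr]\,e^{i\la z,Mx\ra}\,dx\,dz
=c_M\mean_{u\in X_0}F(x_0+u),
\]
the integral being taken over $(x,z)\in X\oplus Y$. For $X_0=0$ the right-hand
side is $c_MF(x_0)$.
\end{lemma}

\begin{proof}
Neither side changes when an element of $X_0$ is added to $x_0$, so let
$x_0\in X_1:=X_0^\perp$. Put $d=\dim X_0$ and $r=\dim X_1$. The null space of
$\la z,Mx\ra$ has dimension $d+\dim Y-r$. For fixed $\eps$ the $z$-integral equals
$(\pi/\eps)^{\dim Y/2}e^{-|M(x-x_0)|^2/4\eps}$. Substituting
$x=x_0+u+\sqrt\eps\,w$, with $u\in X_0$ and $w\in X_1$, we are left with
\[
\pi^{r/2}\int_{X_1}e^{-|Mw|^2/4-\eps|x_0+\sqrt\eps w|^2}
\Bigl[\Bigl(\frac\eps\pi\Bigr)^{d/2}\!\int_{X_0}
F(x_0+u+\sqrt\eps\,w)\,e^{-\eps|u|^2}du\Bigr]dw .
\]
The bracket is bounded by $\sup|F|$. For fixed $w$ it tends to
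$\mean_uF(x_0+u)$. Indeed, $F(x_0+u+\sqrt\eps w)\to F(x_0+u)$ uniformly in $u$,
by periodicity. Moreover the Gaussian average of a continuous periodic function
tends to its mean, since this holds for characters and trigonometric polynomials
are uniformly dense. Dominated convergence gives the claim, with
$c_M=\pi^{r/2}\int_{X_1}e^{-|Mw|^2/4}dw$.
\end{proof}

\section{Evaluation of $\WLO^{disc}_{norm}(L)$ for torus ribbon knots}
\label{sec4}

\subsection{Torus ribbon knots of standard type}
\label{subsec4.1}

\begin{definition}
A regular closed ribbon is a \emph{torus ribbon knot of standard type} if each of
its two boundary loops lies in a torus $C\times S^1$, where $C$ is an embedded
circle in the 1-skeleton of $\cK$. Its \emph{winding numbers} $p,q$ are those of a
boundary loop around $C$ and around $S^1$.
\end{definition}

\begin{observation}\label{obs}
If $p\ne0$, the ribbon projects onto an embedded annulus consisting of a cyclic
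row of tetragons $Q_1,\dots,Q_m$. Each $Q_j$ has one side on each boundary circle,
and its other two sides are the rungs $r_{j-1}$ and $r_j$.
\end{observation}

This is checked in the appendix. We number the $Q_j$ in the direction in which $p$
is counted; either direction is allowed. The complement of the annulus consists of
two open discs, $Z_1$ on the right and $Z_2$ on the left. Let $a_j,a'_j$ be the
sides of $Q_j$ on the boundary, and let $c_j$ be the edge dual to $r_j$, all
pointing forward.

Define $h$ on the vertices of $\cK$ by $h=0$ on $\overline{Z_1}$ and $h=1$ on
$\overline{Z_2}$. Then $h=\frac12$ on the $r_j$ and on the $Q_j$. Hence
\begin{equation}\label{dh}
dh(\star a_j)=dh(\star a'_j)=\tfrac12,\qquad dh(\star c_j)=1,
\end{equation}
and $dh(\star e)=0$ for all other edges $e$ of $\cK$ and $\cK'$.

\subsection{Some notation}

For $\eta\in\Lambda$ put $b_\eta=(\eta+\rho)/k$, and define $\tau*\eta$ for
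$\tau\in\Wa$ by $b_{\tau*\eta}=\tau b_\eta$. Let $\Lambda_+^k$ be the set of
dominant $\eta$ for which $b_\eta$ lies in the open fundamental alcove. It
contains $0$. Since $\Wa$ acts simply transitively on the alcoves,
\begin{equation}\label{alcove}
\text{each regular point of $\tfrac1k\Lambda$ is $\tau b_\eta$ for a unique pair }
(\tau,\eta)\in\Wa\times\Lambda_+^k .
\end{equation}

The finite group $T_k=\frac1k\Lambda/\Gamma$ has order
$n_k=k^{\dim\ct}|\Lambda/\Gamma|$. For $\nu\in\Lambda$ we have
\begin{equation}\label{orth}
\frac1{n_k}\sum_{b\in T_k}e^{2\pi i\la\nu,b\ra}=
\begin{cases}1&\text{if }\nu\in k\Gamma,\\0&\text{otherwise.}\end{cases}
\end{equation}

As in \cite{Ha} we set
\begin{gather*}
S_{\mu\eta}=\frac{i^{\#\cR_+}}{\sqrt{n_k}}\sum_{w\in\cW}(-1)^w
e^{-\frac{2\pi i}k\la\mu+\rho,\,w(\eta+\rho)\ra},\qquad
d_\eta=\frac{S_{\eta0}}{S_{00}},\\
\theta_\eta^{\,x}=e^{\frac{\pi i x}k\la\eta,\eta+2\rho\ra}\quad(x\in\mathbb Q),
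\qquad
m^{\eta_1\eta_2}_{\lambda,p}(\tau)=(-1)^\tau
m_\lambda\bigl(\tfrac1p(\eta_1-\tau*\eta_2)\bigr).
\end{gather*}
The matrix $S$ is symmetric. Weyl's character and denominator formulas
\cite[Ch.~VI, (1.7)]{BtD} say that, for dominant $\mu$,
\begin{equation}\label{weyl}
\Delta(b)\,\chi_\mu(\exp(-b))=i^{\#\cR_+}\sum_{w\in\cW}(-1)^w
e^{-2\pi i\la w(\mu+\rho),b\ra}.
\end{equation}
At $b=b_\eta$ the right-hand side is $\sqrt{n_k}\,S_{\mu\eta}$. In particular
$\Delta(b_\eta)=\sqrt{n_k}\,S_{00}\,d_\eta$.

\subsection{The two main results}

Let $R_1$ be a torus ribbon knot of standard type with winding numbers
$p\in\bZ\setminus\{0\}$ and $q\in\bZ$, colored with $\lambda\in\Lambda_+$.

\begin{theorem}[{\cite[Theorem 5.7]{Ha}}]\label{thm1}
For $L=(R_1)$ the number $\WLO^{disc}_{norm}(L)$ is well defined and equals
\[
S_{00}^2\sum_{\eta_1,\eta_2\in\Lambda_+^k}\ \sum_{\tau\in\Wa}
m^{\eta_1\eta_2}_{\lambda,p}(\tau)\,d_{\eta_1}d_{\eta_2}\,
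\theta_{\eta_1}^{\,q/p}\,\theta_{\tau*\eta_2}^{-q/p}.
\]
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem 5.8]{Ha} and Sec.~\ref{subsec5.1}}]\label{thm2}
Let $L=(R_1,R_2)$, where $R_2$ is a vertical ribbon over an edge $e_2\subset Z_2$,
oriented like $S^1$ and colored with $\mu\in\Lambda_+^k$. Then
$\WLO^{disc}_{norm}(L)$ is well defined and equals
\[
S_{00}\sum_{\eta_1,\eta_2\in\Lambda_+^k}\ \sum_{\tau\in\Wa}
m^{\eta_1\eta_2}_{\lambda,p}(\tau)\,d_{\eta_1}\overline{S_{\mu\eta_2}}\,
\theta_{\eta_1}^{\,q/p}\,\theta_{\tau*\eta_2}^{-q/p}.
\]
If the orientation of $R_2$ is reversed, the same holds without the bar.
\end{theorem}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

The ribbon $R_2$ contributes the factor $\xi(B(e_2))$ to $W_L$, where
$\xi(b)=\chi_\mu(\exp(\pm b))$ is $\Wa$-invariant. For Theorem \ref{thm1} we put
$\mu=0$ and $\xi=1$.

\subsubsection*{a) Step 1: The integral over $\check\cA$}

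We claim that
\begin{equation}\label{step1}
I_L(A_c,B)=W_L(A_c,B).
\end{equation}
For regular $b$ the operator $a\mapsto e^{\ad b/N}a(\cdot+1)-a$ maps $U$ to $U$
and is invertible there. Indeed, an element $a$ of its kernel satisfies
$a(t)=e^{\ad b}a(t)$, so it is $\ct$-valued, hence constant, hence zero.
Since every $B^\beta(e)$ is regular, each term of \eqref{Scheck} is a
non-degenerate pairing of $\check A_e\in U$ with $\check A_{\star e}\in U$.

From each pair of dual edges select one: the edge $c_j$ if the pair is
$\{r_j,c_j\}$, and the edge of $\cK$ otherwise. Write $\check A=x+z$, where $x$ is
supported on the selected edges and $z$ on the others. This is an orthogonal
decomposition of $\check\cA$, in which $\check S=\la z,Mx\ra$ with $M$ invertible.
The holonomy involves only the edges $a_j,a'_j,c_j$, all of which are selected.
So $W_L(\check A+A_c,B)$ is a function of $x$ alone. It is continuous, and it is
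bounded because $G$ is compact. By Lemma \ref{lem} with $x_0=0$, the numerator of
\eqref{inner} is $c_MW_L(A_c,B)$ and the denominator is $c_M$.

\subsubsection*{b) Step 2: The integral over $\cA_c\oplus\cB$}

All factors of $\Hol_{R_1}(A_c,B)$ commute, and each $Q_j$ is crossed $p$ times,
counted with sign. By \eqref{dh},
\[
\Hol_{R_1}(A_c,B)=\exp\Bigl(\Psi(B)+p\sum_e dh(\star e)\,(A_c)_e\Bigr),
\]
where $\Psi(B)$ is the sum of the terms $\pm B(r)/N$ coming from the vertical
faces. If $B$ has the same value $u$ on all rungs, then $\Psi(B)=qu$.
Expanding the character and comparing with \eqref{Sc}, we find
\[
\chi_\lambda(\Hol_{R_1}(A_c,B))=\sum_{\alpha}m_\lambda(\alpha)\,
e^{2\pi i\la\alpha,\Psi(B)\ra}\,e^{iS_c(A_c,\frac pk h\alpha)} .
\]

The form $S_c$ is bilinear, and $S_c(\cdot,B)=0$ exactly when $B$ is constant.
For each $\alpha$ and $y$ we apply Lemma \ref{lem} with $X=\cB$, $Y=\cA_c$,
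$x_0=-\frac pkh\alpha$ and
\[
F(B)=D_{s,\beta}(B)\,\xi(B(e_2))\,e^{2\pi i\la\alpha,\Psi(B)\ra}\,
e^{-2\pi ik\la y,B(\sigma_0)\ra}.
\]
This function is smooth and bounded. It is unchanged when a constant in $\Gamma$
is added to $B$, because $\alpha,y\in\Lambda$. The lemma averages it over the
fields $B=b-\frac pkh\alpha$, $b\in\ct/\Gamma$. Such a field equals
\[
b\ \text{ on }\overline{Z_1},\qquad
b':=b-\tfrac pk\alpha\ \text{ on }\overline{Z_2},\qquad
\tfrac12(b+b')\ \text{ on the $r_j$ and $Q_j$}.
\]
Since $\sigma_0$ lies in one of the two discs and $\la y,\alpha\ra\in\bZ$, the last
factor of $F$ is $e^{-2\pi i\la ky,b\ra}$. Thus the integral in \eqref{WLO} equals
\begin{equation}\label{step2}
c\,\mean_{b\in\ct}\ e^{-2\pi i\la ky,b\ra}\,\Phi_{s,\beta}(b),
\end{equation}
where $c>0$ does not depend on $L,y,s,\beta$, and
\[
\Phi_{s,\beta}(b)=\sum_\alpha m_\lambda(\alpha)\,
D_{s,\beta}\bigl(b-\tfrac pkh\alpha\bigr)\,\xi(b')\,e^{\pi iq\la\alpha,b+b'\ra}.
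\]

\subsubsection*{c) Step 3: The sum over $y$ and the limits}

The function $\Phi_{s,\beta}$ is smooth and $\Gamma$-periodic, so its Fourier
series converges absolutely. By \eqref{orth} the sum of its Fourier coefficients
at the points of $k\Gamma$ is its average over $T_k$. Summing \eqref{step2} over
$y$ therefore gives $\frac c{n_k}\sum_{b\in T_k}\Phi_{s,\beta}(b)$. This sum is
finite, so the limits may be taken term by term. We have
\begin{equation}\label{detlim}
\lim_{\beta\searrow0}\lim_{s\searrow0}
D_{s,\beta}\bigl(b-\tfrac pkh\alpha\bigr)=\Delta(b)\Delta(b').
\end{equation}
If $b$ or $b'$ is singular, both sides vanish, since each closed disc contains a
vertex and the values at vertices are not displaced. Otherwise all the displaced
values are regular for small $\beta>0$, and the limit in $s$ removes the cutoffs.
The factors of the $m$ rungs cancel those of the $m$ tetragons. The remaining
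factors are continuous at $\beta=0$, and each closed disc has Euler
characteristic $1$. This proves \eqref{detlim}. Hence
$\WLO^{disc}_{rig}(L)=\frac c{n_k}\sum_{b\in T_k}\Phi(b)$, where
\begin{equation}\label{Phi}
\Phi(b)=\sum_\alpha m_\lambda(\alpha)\,\Delta(b)\,\Delta(b')\,\xi(b')\,
e^{\pi iq\la\alpha,b+b'\ra},\qquad b'=b-\tfrac pk\alpha .
\end{equation}

The empty link has the same integrand as the colors $\lambda=\mu=0$, for which
$\Phi=\Delta^2$. The weights $w\rho$ are distinct modulo $k\Gamma$, by the
uniqueness in \eqref{alcove}. So \eqref{weyl} and \eqref{orth} give
$\WLO^{disc}_{rig}(\emptyset)=c\,|\cW|\neq0$, and
\begin{equation}\label{finite}
\WLO^{disc}_{norm}(L)=\frac1{|\cW|\,n_k}\sum_{b\in T_k}\Phi(b).
\end{equation}

\subsubsection*{d) Step 4: Passing to the alcove}

The function $\Phi$ is $\Gamma$-periodic and vanishes at singular points. It is
also $\cW$-invariant: replace $\alpha$ by $w\alpha$ and note that the signs from
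the two factors $\Delta$ cancel. By \eqref{alcove}, the right-hand side of
\eqref{finite} is therefore
$n_k^{-1}\sum_{\eta_1\in\Lambda_+^k}\Phi(b_{\eta_1})$.

In $\Phi(b_{\eta_1})$ we sum over $b'\in\frac1k\Lambda$ instead of $\alpha$. Only
regular $b'$ contribute, so $b'=\tau b_{\eta_2}$ for a unique pair
$(\tau,\eta_2)\in\Wa\times\Lambda_+^k$. Then
$\alpha=\frac1p(\eta_1-\tau*\eta_2)$, and for $b=b_{\eta_1}$ we have
\begin{align*}
\Delta(b)&=\sqrt{n_k}\,S_{00}\,d_{\eta_1},\\
\Delta(b')\,\xi(b')&=(-1)^\tau\sqrt{n_k}\;\overline{S_{\mu\eta_2}},\\
e^{\pi iq\la\alpha,b+b'\ra}&=e^{\pi ik\frac qp(|b|^2-|b'|^2)}
=\theta_{\eta_1}^{\,q/p}\,\theta_{\tau*\eta_2}^{-q/p}.
\end{align*}
The first two lines come from \eqref{weyl}, and the bar is absent if $R_2$ is
reversed. Inserting these expressions in \eqref{Phi} proves Theorem \ref{thm2}.
For $\mu=0$ we have $\overline{S_{0\eta_2}}=S_{00}d_{\eta_2}$, which gives
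Theorem \ref{thm1}. \qed

\section{Comparison with the statements in \cite{Ha}}
\label{sec5}

\subsection{The conjugation in Theorem \ref{thm2}}
\label{subsec5.1}

Theorem \ref{thm1} is the formula of \cite{Ha} exactly as printed. In
\cite[Theorem 5.8]{Ha}, however, $S_{\mu\eta_2}$ appears without a bar for the
standard orientation of $R_2$. The proof there uses
$\chi_\mu(\exp b_\eta)=S_{\mu\eta}/S_{0\eta}$, whereas with the given sign in the
definition of $S$ this quotient is $\chi_\mu(\exp(-b_\eta))$, by \eqref{weyl}.

The two formulas agree for self-dual $\mu$, but not in general. Take $G=SU(3)$,
$k=4$, $p=q=1$, and let $\lambda=\mu$ be the highest weight of the defining
representation. With $\Lambda_+^k\cong\bZ_3$ and $\zeta=e^{2\pi i/3}$ one has
$d_j=1$, $\theta_j=\zeta^{j^2}$ and $S_{jl}=\zeta^{jl}/\sqrt3$. The unbarred formula
gives $\frac13\sum_j\zeta^{(j+1)^2-j^2+j}=\zeta$, while Theorem \ref{thm2} gives
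$\frac13\sum_j\zeta^{(j+1)^2-j^2-j}=0$.

The surgery computation in \cite[Sec.~6.2]{Ha} is not affected. There this factor
enters only through $\sum_\mu S_{\mu0}S_{\mu\eta}=\delta_{0\eta}$, and $S_{\mu0}$ is
real.

\subsection{The modification (M1)}
\label{subsec5.2}

As an alternative to (M2), \cite{Ha} mentions ribbons in $q\cK\times\bZ_N$, as in
\cite{HaI,HaII}. Here $q\cK$ is the common subdivision of $\cK$ and $\cK'$ into
tetragons, and its vertices are the barycenters of the cells of $\cK$. Each face
of the ribbon contributes the exponential of the average of two terms, one from
each boundary loop: $A_e(t)$ for a half of the edge $e$, and $\pm B(u)/N$ for a
vertical edge over $u$. One takes $\beta=0$ and fixes $s$ so small that $1^{(s)}=1$
at the regular points of $\frac1k\Lambda$. Finally $\cB$ is replaced by a space
$\cB_0$ of functions on the vertices of $q\cK$, which \cite{Ha} does not spell out.

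Observation \ref{obs} holds for $q\cK$, with the same proof. Let $h$ again be $0$
on $\overline{Z_1}$ and $1$ on $\overline{Z_2}$. Our argument proves both theorems
for every linear space $\cB_0$ such that
\begin{enumerate}
\item[(i)] $\cB_0$ contains $b+h\alpha$ for all $b,\alpha\in\ct$;
\item[(ii)] if $B\in\cB_0$ and $dB$ vanishes on all edges of $\cK$ and $\cK'$, then
$B$ is constant.
\end{enumerate}
Indeed, one boundary circle of the annulus is now a cycle of $\cK$ and the other a
cycle of $\cK'$. They are disjoint, so they contain no pair of dual edges, and in
Step 1 we select all their edges. In place of \eqref{dh} we have $dh(\star e)=1$
for the forward edges of the two circles and $dh(\star e)=0$ for all other edges.
This gives the same holonomy formula as in Step 2, again with
$\Psi(b-\frac pkh\alpha)=\frac q2(b+b')$. In Step 3 the cells of the closed disc
bounded by the cycle of $\cK$ have alternating count $1$, and the remaining cells
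have alternating count $2-1=1$. So the determinant is $\Delta(b)\Delta(b')$ for
$b\in\frac1k\Lambda$. The rest is unchanged.

An example, which goes back to \cite{HaI}, is the space of all $B$ that are
constant on the tetragons containing $\sigma_0$ and have equal sums along the two
diagonals of every tetragon. Property (i) is immediate. In (ii), $B$ is constant on
the vertices of $\cK$ and on those of $\cK'$. A tetragon at $\sigma_0$ shows that the
two constants agree, and the diagonal condition propagates this value to all
barycenters of edges.

\section{Conclusions}
\label{sec6}

Apart from standard Lie theory, the evaluation of the simplicial path integral for
torus ribbon knots needs only one Gaussian limit and the orthogonality of the
characters of a finite group. Along the way it produces the compact formula
\eqref{finite}, and it does not use the assumption $\lambda\in\Lambda_+^k$ made in
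\cite{Ha}. The proof also shows why the non-Abelian fields drop out: the ribbon
never uses both an edge and its dual. We have not addressed Conjecture 1 of
\cite{Ha}, which identifies these values with Reshetikhin-Turaev invariants.

\appendix
\section{Appendix: Proof of Observation \ref{obs}}

Let the two boundary loops lie over the circles $C$ and $C'$, and direct each rung
from its end on the first loop to its end on the second. If the face to the right
of a directed edge $r$ is a tetragon, let $r^+$ be its opposite side, directed
parallel to $r$. The map $r\mapsto r^+$ is injective, and $(-r^+)^+=-r$.

A vertical face of the ribbon leaves the rung unchanged, and a horizontal face
makes a move $r\to r^+$ or the inverse of such a move. The directed rungs, joined
by the moves that occur, therefore form a path or a cycle. The projection of the
first loop factors through this graph, so $p\neq0$ rules out a path. We obtain
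distinct directed edges $r_j$ from $u_j$ to $u'_j$, indexed modulo $m$, with
$r_j=r_{j-1}^+$ across a tetragon $Q_j$. The other sides of $Q_j$ are
$a_j=u_{j-1}u_j\subset C$ and $a'_j=u'_{j-1}u'_j\subset C'$. It remains to show that
the $2m$ vertices $u_j,u'_j$ are distinct.

Every vertex lies on at least three edges, because the dual cells are polygons.
Hence $a_j\neq a_{j+1}$. So the walk $(a_j)$ goes round $C$ without turning back,
and the corners of $Q_j$ and $Q_{j+1}$ fill the left side of $C$ at $u_j$. Thus $r_j$
is the only edge leaving $u_j$ into the disc on the left of $C$. In particular $u_j$
determines $r_j$, so the $u_j$ are distinct. By symmetry, so are the $u'_j$.

Suppose that $u'_i=u_j$ for integers $i<j$, and choose $j-i$ minimal. The edge $r_i$
runs inside the disc on the left of $C$, so $r_j=-r_i$ by the uniqueness just shown.
It follows that $r_{j-1}=-r_{i+1}$, and minimality forces $j\le i+2$. If $j=i+2$,
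then $r_{i+1}=-r_{i+1}$. If $j=i+1$, then two opposite sides of $Q_j$ coincide.
Both are impossible. \qed

\end{document}
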